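\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\setlist[enumerate]{label=(\roman*),itemsep=0pt}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\id}{\operatorname{id}}

\title{The Frobenius Theorem for Subbundles with One Rough Direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\V$ be a tangent subbundle with modulus of continuity $\sigma$ which contains a subbundle of corank one with modulus $\omega\le\sigma$. Suppose that $\omega(t)\sigma(t)^\kappa\lesssim t$ for some $\kappa<1$. If $\V$ is involutive in the sense of distributions and
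\[
\int_0^1\frac{t\,d\sigma(t)}{\omega(t)\sigma(t)}=\infty,
\]
we prove that $\V$ has an integral manifold through every point. In particular, $\V$ may be H\"older with any positive exponent when the smaller subbundle is log-Lipschitz. Under a mild assumption on $\sigma$ the condition is sharp: when the integral converges, $\V$ may have no integral manifold at all. We also construct two $\frac12$-H\"older vector fields with a common Osgood modulus and zero bracket whose flows do not commute. This answers two problems of Yao in the negative.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\V\le TM$ be a continuous subbundle of rank $r$. An \textbf{integral manifold} of $\V$ is an $r$-dimensional $C^1$ submanifold whose tangent spaces are fibres of $\V$. We call $\V$ \textbf{integrable} if every point lies on an integral manifold. By the Frobenius theorem, a smooth subbundle is integrable exactly when its sections are closed under the Lie bracket. Below the Lipschitz class the bracket is only a generalized function, and Yao proved the following.

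\begin{prop}[{\cite[Theorem 1.4]{Yao}}]\label{prop:yao}
Let $\V$ be a log-Lipschitz subbundle of rank $r$ on a $C^{1,1}$ manifold, involutive in the sense of distributions. For each $\varepsilon>0$, every point has a neighborhood parameterized by a homeomorphism $\Phi(u,v)$ such that $\Phi,\Phi^{-1},\partial_u\Phi\in C^{0,1-\varepsilon}$ and $\partial_{u^1}\Phi,\dots,\partial_{u^r}\Phi$ span $\V$.
\end{prop}

When $r=1$, Peano's theorem gives integrability with no modulus of continuity at all. We show that in every rank one direction of $\V$ can be left far rougher than the others, and we determine how rough it can be.

\subsection{The main results}

A \textbf{modulus} is a continuous, strictly increasing, concave function on $[0,\infty)$ that vanishes at $0$. Inequalities between moduli are meant on $(0,1]$. We write $C^\omega$ for the space with norm
\[
\|f\|_\omega=\sup|f|+\sup_{0<|p-q|\le1}\frac{|f(p)-f(q)|}{\omega(|p-q|)},
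\]
and we call $\omega$ \textbf{Osgood} if $\int_0^1dt/\omega(t)=\infty$. For moduli $\omega\le\sigma$ put
\[
E(\delta):=\int_0^\delta\frac{\omega(t)}t\,d\sigma(t).
\]
We call $(\omega,\sigma)$ a \textbf{Young pair} if $E(1)<\infty$. For $(t^\alpha,t^\beta)$ this means $\alpha+\beta>1$. For a Young pair, a $C^\sigma$ function can be multiplied by the derivative of a $C^\omega$ function, and vice versa (Lemma \ref{lem:product}).

An \textbf{$(\omega,\sigma)$-flag} of rank $r\ge2$ on an $n$-dimensional $C^{1,1}$ manifold is a pair $\W\le\V\le TM$, where $\W$ has rank $r-1$ and is locally $C^\omega$, and $\V$ has rank $r$ and is locally $C^\sigma$. After a linear change, any chart gives local coordinates $(x,y)\in\R^r\times\R^{n-r}$ in which $\W$ is spanned by $X_1,\dots,X_{r-1}$ and $\V$ by $X_1,\dots,X_{r-1},Y$, where
\begin{equation}\label{eq:frame}
X_i=\partial_i+a_i\partial_r+b_i\cdot\partial_y,\qquad Y=\partial_r+c\cdot\partial_y,\qquad a_i,b_i\in C^\omega,\quad c\in C^\sigma.
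\end{equation}
Here $\partial_j=\partial/\partial x^j$. The bundle $\V$ is the kernel of the $\R^{n-r}$-valued form
\[
\theta=dy-\sum_{i<r}b_i\,dx^i-c\Big(dx^r-\sum_{i<r}a_i\,dx^i\Big).
\]

\begin{defn}\label{def:inv}
Let $(\omega,\sigma)$ be a Young pair. An $(\omega,\sigma)$-flag is \textbf{involutive} if every point has such a chart in which, for $i,j<r$, the following distributions vanish:
\begin{equation}\label{eq:inv}
\begin{aligned}
\theta([X_i,X_j])&=X_ib_j-X_jb_i-c\,(X_ia_j-X_ja_i),\\
\theta([X_i,Y])&=X_ic-Yb_i+c\,Ya_i.
\end{aligned}
\end{equation}
\end{defn}

This is a condition on $\V$, and $\W$ need not be involutive. It agrees with Yao's definition whenever $\int_0^1\sigma^2t^{-2}dt<\infty$, in particular for $\V\in C^{0,\alpha}$ with $\alpha>\frac12$ (Remark \ref{rmk:yao}).

\begin{thm}\label{thm:main}
Let $(\omega,\sigma)$ be a Young pair such that
\begin{equation}\label{eq:crit}
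\int_0^1\frac{d\sigma(t)}{E(t)}=\infty.
\end{equation}
Let $\W\le\V$ be an involutive $(\omega,\sigma)$-flag, and fix a chart as in Definition \ref{def:inv} centered at $p$.
\begin{enumerate}
\item Each integral curve of $Y$ through $p$ lies, near $p$, in an integral manifold of $\V$, which is unique as a germ. In particular $\V$ is integrable.
\item Suppose that $Y$ has unique integral curves near $p$. Then there is a homeomorphism $\Phi(u,v)=(u,w(u,v))$ from a neighborhood of $0\in\R^r\times\R^{n-r}$ onto a neighborhood of $p$, with $w(0,v)=v$, such that $\partial_{u^1}\Phi,\dots,\partial_{u^r}\Phi$ are continuous and span $\V$.
\item If $\sigma$ is Osgood, then (ii) applies, and for $v\ne v'$
\[
\bigg|\int_{|v-v'|}^{|w(u,v)-w(u,v')|}\frac{dt}{\sigma(t)}\bigg|\le C|u|.
\]
\end{enumerate}
\end{thm}

The case $\omega=\sigma=t\log(e/t)$ recovers Proposition \ref{prop:yao}. In general $\sigma$ need not be Osgood, or even H\"older.

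Away from the borderline of Young's condition, \eqref{eq:crit} takes a simpler form and is sharp. Call $\sigma$ \textbf{tame} if either $\sigma(t)\lesssim t^\beta$ for some $\beta>0$, or $\sigma(t)/t^\gamma$ is nonincreasing near $0$ for some $\gamma\in(0,1)$. This holds, for instance, whenever $t\sigma'(t)/\sigma(t)$ has a limit at $0$.

\begin{thm}\label{thm:sharp}
Let $\omega\le\sigma$ be moduli such that
\begin{equation}\label{eq:strict}
\omega(t)\sigma(t)^\kappa\lesssim t\quad\text{for some }0\le\kappa<1,
\end{equation}
and put
\[
J:=\int_0^1\frac{t\,d\sigma(t)}{\omega(t)\sigma(t)}.
\]
Then $(\omega,\sigma)$ is a Young pair, and the following hold.
\begin{enumerate}
\item If $J=\infty$, then \eqref{eq:crit} holds. Hence $\V$ is integrable for every involutive $(\omega,\sigma)$-flag.
\item If $J<\infty$ and $\sigma$ is tame, then for all $2\le r<n$ there is an involutive $(\omega,\sigma)$-flag of rank $r$ on $\R^n$ for which $\V$ has no integral manifold.
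\end{enumerate}
\end{thm}

For powers, \eqref{eq:strict} is again the condition $\alpha+\beta>1$.

\begin{cor}\label{cor:holder}
Let $\omega(t)\lesssim t^\alpha$ with $\frac12<\alpha\le1$, and let $1-\alpha<\beta\le\alpha$.
\begin{enumerate}
\item The bundle $\V$ is integrable for all involutive flags with $\W\in C^\omega$ and $\V\in C^{0,\beta}$ if and only if $\omega$ is Osgood.
\item If $\omega$ is Osgood, then Theorem \ref{thm:main} (ii) and (iii) apply, with $\sigma=\omega$, to every involutive $C^\omega$ subbundle.
\end{enumerate}
\end{cor}

Thus a log-Lipschitz $\W$ allows any H\"older exponent for $\V$. Here are some thresholds beyond the H\"older scale, with $\ell=\log(1/t)$ and $t$ small.
\[
\begin{array}{l|l|l}
\omega(t)&\sigma(t)&\text{involutivity implies integrability}\\\hline
t&\text{arbitrary}&\text{always}\\
t(\log\ell)^a,\ a>0&\ell^{-s},\ s>0&\text{if and only if }a\le1\\
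t\ell^a,\ 0<a\le1&\exp(-\ell^s),\ 0<s<1&\text{if and only if }s\ge a\\
t\ell&\exp(-\ell/(\log\ell)^s),\ s>0&\text{if and only if }s\le1
\end{array}
\]

Yao asked whether the Frobenius theorem holds for all Osgood subbundles, and whether Osgood vector fields with zero bracket have commuting flows \cite[Problems 6.5 and 6.6]{Yao}. Both answers are negative. The example also shows that $\alpha>\frac12$ cannot be weakened in Corollary \ref{cor:holder} (ii), and that $\kappa=1$ cannot be allowed in Theorem \ref{thm:sharp} (i).

\begin{thm}\label{thm:osgood}
There are an Osgood modulus $\omega$, with $\omega(t)\lesssim t^{1/2}$ and $\int_0^1\omega^2t^{-2}dt<\infty$, and $C^\omega$ vector fields $X=\partial_1+b\,\partial_y$, $Y=\partial_2+c\,\partial_y$ on $(0,1)^2\times\R$ such that:
\begin{enumerate}
\item $[X,Y]=0$ in the sense of distributions;
\item the plane field spanned by $X$ and $Y$ has no integral surface.
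\end{enumerate}
In particular, there is no point near which the flows of $X$ and $Y$ commute for small times.
\end{thm}

These fields belong to $L^\infty\cap H^{1/2}_{\rm loc}$, the class in which involutivity is defined in \cite[Section 5.3]{Yao}.

\subsection{Historical remarks}

The Lipschitz Frobenius theorem is due to Simi\'c \cite{Simic} and Rampazzo \cite{Rampazzo}. Beyond the Lipschitz class there are Proposition \ref{prop:yao}, its version for variable rank \cite{Thesis}, and Simi\'c's theorem for quasiconformal deformations \cite{SimicQ}. In all of these, every direction of $\V$ has the same regularity and trajectories are unique.

Luzzatto, T\"ureli and War \cite{LTW} integrate continuous subbundles that have smooth approximations whose failure of involutivity beats an exponential of their derivatives. They ask for a Peano-type criterion stated in terms of the subbundle itself. Theorem \ref{thm:main} (i) is a criterion of this kind.

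The closest asymmetric results that we know require the good direction to be at least Lipschitz. A continuous plane field preserved by the flow of a nonvanishing tangent $C^1$ field is integrable, by a flow box argument; see \cite[Section 2]{Massoni}. Bonicatto \cite{Bonicatto} proves a commutation theorem for a Lipschitz field and a singular one through the transport of currents.

For Sobolev fields and their Lagrangian flows, see \cite{CT,RST,BT}. The last two papers contain noncommuting flows. The example of \cite{RST}, which follows an idea of Nelson, has helicoidal leaves and a bracket that vanishes almost everywhere. Holonomy is the obstruction in our examples as well.

\subsection{Overview of the proof}

Mollify the frame at scale $\delta$. The fields $X_i^\delta$ have Lipschitz constant $O(\omega(\delta)/\delta)$, and the frame is involutive up to $O(E(\delta))$. The second estimate extends \cite[Theorem 1.15]{Yao}; its proof combines Young's telescoping argument \cite{Young} with a commutator of Constantin--E--Titi type \cite{CET}.

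It follows that a vector making an angle $\sigma(\delta)$ with $\V$ keeps a comparable angle under the flow of $X_i^\delta$ for a time $\sigma(\delta)/E(\delta)$. We then pass to a coarser scale and continue. Condition \eqref{eq:crit} says that these times have an infinite sum. Letting the scale depend on time is in the spirit of the estimates with loss of Bahouri and Chemin \cite{BC}. The rough field $Y$ only supplies the initial curve, and its Lipschitz constant at scale $\delta$ never enters.

The counterexamples hide holonomy. A diffeomorphism of the line is a product of diffeomorphisms supported in short intervals; this is the classical fragmentation device, see \cite{Banyaga}. Each factor can be conjugated to a smaller one by contracting its support. This lowers the curvature and keeps the holonomy. When $J<\infty$ there is room to repeat the step indefinitely. For Theorem \ref{thm:osgood} we use the same step in an iteration of Nash's type \cite{Nash}.

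\section{Products of Functions with Two Moduli}

Put $\lambda(t)=\omega(t)/t$. By concavity, $\lambda$ and $\sigma(t)/t$ are nonincreasing. In particular
\begin{equation}\label{eq:Elower}
\lambda(\delta)\sigma(\delta)\le E(\delta).
\end{equation}
Let $\varphi_\delta$ be a standard mollifier supported in $B(0,\delta)$, and write $f_\delta=\varphi_\delta*f$. If $\|f\|_\sigma\le1$ and $\delta\le1$, then $|f-f_\delta|\lesssim\sigma(\delta)$ and $|\nabla f_\delta|\lesssim\sigma(\delta)/\delta$.

\subsection{Preliminary tools}

\begin{lem}\label{lem:integrals}
Let $\omega\le\sigma$ be moduli.
\begin{enumerate}
\item Condition \eqref{eq:crit} implies $J=\infty$, and $J=\infty$ implies that $\omega$ is Osgood.
\item Under \eqref{eq:strict}, $(\omega,\sigma)$ is a Young pair, and $J=\infty$ implies \eqref{eq:crit}.
\item If $\sigma(t)\lesssim t^\beta$ for some $\beta>0$ and $\omega$ is Osgood, then $J=\infty$.
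\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{eq:Elower} and $d\sigma/\sigma\le dt/t$. For the rest, let $\Lambda=\lambda\circ\sigma^{-1}$, which is positive and nonincreasing. Then
\[
J=\int_0^{\sigma(1)}\frac{dD}{D\Lambda(D)},\qquad E(\sigma^{-1}(D))=\int_0^D\Lambda.
\]
Under \eqref{eq:strict} we have $\Lambda(D)\lesssim D^{-\kappa}$, so $E$ is finite. Put $N=1/(1-\kappa)$ and split the last integral at $D^N$. For small $D$ this gives
\[
\int_0^D\Lambda\lesssim D+D\Lambda(D^N)\lesssim D\Lambda(D^N).
\]
The substitution $D\mapsto D^N$ proves (ii). In (iii), after decreasing $\beta$, we have $\Lambda(D)\le\lambda(D^{1/\beta})$ for small $D$, and we substitute $t=D^{1/\beta}$.
\end{proof}

\begin{lem}\label{lem:product}
Let $(\omega,\sigma)$ be a Young pair, let $f\in C^\sigma(\R^n)$ and $g\in C^\omega(\R^n)$, and let $\partial$ be a coordinate derivative. Then $f\,\partial g:=\lim_{\rho\to0}f_\rho\,\partial g$ exists as a distribution. Put $g\,\partial f:=\partial(fg)-f\,\partial g$.
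\begin{enumerate}
\item For $0<\delta\le1$,
\[
\|(f\,\partial g)_\delta-f_\delta\,\partial g_\delta\|_{L^\infty}+\|(g\,\partial f)_\delta-g_\delta\,\partial f_\delta\|_{L^\infty}\lesssim E(\delta)\|f\|_\sigma\|g\|_\omega.
\]
\item Both products are local. They are continuous, as distributions, along uniformly convergent sequences that are bounded in $C^\sigma\times C^\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Normalize both norms to be $1$. For a test function $\psi$ put $N(\psi)=\|\psi\|_{L^1}+\delta\|\nabla\psi\|_{L^1}$. Suppose that $\rho\le\delta$, and that $h$ is smooth with $|h|\lesssim\sigma(\rho)$ and $|\nabla h|\lesssim\sigma(\rho)/\rho$ on the support of $\psi$. Then
\begin{equation}\label{eq:piece}
|\langle h\,\partial g,\psi\rangle|\le\Big|\int h\psi\,\partial g_\rho\Big|+\Big|\int\partial(h\psi)(g-g_\rho)\Big|\lesssim\lambda(\rho)\sigma(\rho)N(\psi).
\end{equation}
Define $\delta_k$ by $\sigma(\delta_k)=2^{-k}\sigma(\delta)$. Since $\lambda$ is nonincreasing, $\sum_{k\ge0}\lambda(\delta_k)\sigma(\delta_k)\le2E(\delta)$. Given $\rho\in[\delta_{m+1},\delta_m)$, apply \eqref{eq:piece} to $f_{\delta_k}-f_{\delta_{k-1}}$ at scale $\delta_k$ for $1\le k\le m$, and to $f_\rho-f_{\delta_m}$ at scale $\rho$. Summing and using \eqref{eq:Elower}, we get
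\begin{equation}\label{eq:tail}
|\langle(f_\rho-f_\delta)\,\partial g,\psi\rangle|\lesssim E(\delta)N(\psi).
\end{equation}
Hence the limit exists. Locality is clear from the definition. Continuity follows because \eqref{eq:tail} is uniform on bounded sets, and $f_\delta\,\partial g$ depends continuously on $(f,g)$ for fixed $\delta$.

Now take $\psi=\varphi_\delta(x-\cdot)$, so that $N(\psi)\lesssim1$. Then
\[
(f\,\partial g)_\delta(x)-f_\delta(x)\,\partial g_\delta(x)=\langle(f-f_\delta)\,\partial g,\psi\rangle+\langle(f_\delta-f_\delta(x))\,\partial g,\psi\rangle.
\]
Both terms are $O(E(\delta))$, by \eqref{eq:tail} and \eqref{eq:piece}. The sum of the two differences in (i) is
\[
\partial\big((fg)_\delta-f_\delta g_\delta\big)(x)=\int\partial\varphi_\delta(x-z)\,(f(z)-f_\delta(x))(g(z)-g_\delta(x))\,dz,
\]
which is $O(\lambda(\delta)\sigma(\delta))$. This bounds the second difference too.
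\end{proof}

\subsection{Brackets of the mollified frame}

From here to the end of Section \ref{sec:proofs} we work in one chart. After a cutoff, $a_i,b_i\in C^\omega(\R^n)$ and $c\in C^\sigma(\R^n)$, and the distributions \eqref{eq:inv} vanish on an open set $U$. Fix an open set $U'\Subset U$. Constants may depend on the norms of the coefficients.

Let $X_i^\delta,Y^\delta,\theta^\delta$ be obtained by replacing $a_i,b_i,c$ with their mollifications. Then $\theta^\delta$ annihilates $X_i^\delta$ and $Y^\delta$, and
\begin{equation}\label{eq:moll}
|\nabla X_i^\delta|\lesssim\lambda(\delta),\qquad|\theta^\delta-\theta|\lesssim\sigma(\delta).
\end{equation}

\begin{cor}\label{cor:bracket}
For small $\delta$ we have $|\theta^\delta([X_i^\delta,X_j^\delta])|+|\theta^\delta([X_i^\delta,Y^\delta])|\lesssim E(\delta)$ on $U'$.
\end{cor}

\begin{proof}
The expressions \eqref{eq:inv} are sums of terms of two kinds.

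The first kind is $f\,\partial g$, where $g$ is a component of $a$ or $b$, and $f=F(a,b,c)$ for a polynomial $F$. Here $f_\delta-F(a_\delta,b_\delta,c_\delta)=O(\sigma(\delta))$ and $\partial g_\delta=O(\lambda(\delta))$. By Lemma \ref{lem:product} and \eqref{eq:Elower},
\[
(f\,\partial g)_\delta=F(a_\delta,b_\delta,c_\delta)\,\partial g_\delta+O(E(\delta)).
\]
The second kind is $g\,\partial c$, where $g$ is $1$ or a component of $a$ or $b$. Here $(g\,\partial c)_\delta=g_\delta\,\partial c_\delta+O(E(\delta))$. It remains to mollify the equations \eqref{eq:inv}.
\end{proof}

\begin{remark}\label{rmk:yao}
Suppose that $\int_0^1\sigma^2t^{-2}dt<\infty$. Then $C^\sigma\subset L^\infty\cap H^{1/2}_{\rm loc}$, and mollifications converge in $H^{1/2}_{\rm loc}$. So our products agree with those of \cite{Yao}. There $\V$ is called involutive if $\langle\vartheta,[Z,Z']\rangle=0$ for all sections $Z,Z'$ of $\V$ and $\vartheta$ of its annihilator. Applied to \eqref{eq:frame} and $\theta$, this gives Definition \ref{def:inv}.

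Conversely, expand $Z,Z',\vartheta$ in these frames, and mollify both the frames and the coefficients. For smooth sections the pairing is tensorial, so it tends to zero by Corollary \ref{cor:bracket}. It also tends to $\langle\vartheta,[Z,Z']\rangle$, by the duality of $H^{1/2}$ and $H^{-1/2}$.
\end{remark}

\section{Flows that Almost Preserve the Subbundle}

Let $\C(D)$ be the cone of tangent vectors $v$ with $|\theta(v)|\le D|v|$. In this section we only follow trajectories that stay in $U'$.

\begin{lem}\label{lem:step}
There is $K\ge2$ such that, for small $\delta$ and $|t|\le\sigma(\delta)/E(\delta)$, the differential of $e^{tX_i^\delta}$ maps $\C(\sigma(\delta))$ into $\C(K\sigma(\delta))$.
\end{lem}

\begin{proof}
Write $X=X_i^\delta$, and let $v(t)$ be the image of $v\in\C(\sigma(\delta))$. By \eqref{eq:Elower} we have $|t|\lambda(\delta)\le1$, so $|v(t)|\approx|v|$. Any vector $\xi$ can be written as
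\[
\xi=\sum_{j<r}\alpha^jX_j^\delta+\alpha^rY^\delta+\theta^\delta(\xi)\cdot\partial_y,\qquad|\alpha|\lesssim|\xi|.
\]
If $Z$ is one of $X_j^\delta,Y^\delta,\partial_{y^l}$, then $\theta^\delta(Z)$ is constant, so $(\mathrm{Lie}_X\theta^\delta)(Z)=-\theta^\delta([X,Z])$. This is $O(E(\delta))$ in the first two cases, by Corollary \ref{cor:bracket}. It is $O(\lambda(\delta))$ in the third, by \eqref{eq:moll}. Therefore
\[
\Big|\frac d{dt}\theta^\delta(v(t))\Big|\lesssim\lambda(\delta)\,|\theta^\delta(v(t))|+E(\delta)|v|.
\]
Since $|\theta^\delta(v)|\lesssim\sigma(\delta)|v|$, Gronwall's inequality gives
\[
|\theta^\delta(v(t))|\lesssim\big(\sigma(\delta)+|t|E(\delta)\big)|v|\lesssim\sigma(\delta)|v(t)|.
\]
By \eqref{eq:moll} the same bound holds for $\theta(v(t))$.
\end{proof}

\begin{prop}\label{prop:flow}
Assume \eqref{eq:crit}, and let $i<r$ and $\eta>0$. There are $D>0$ and a time-dependent vector field $X_i(t)$, $|t|\le1$, with the following properties.
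\begin{enumerate}
\item On each interval of a finite partition of $[-1,1]$, the field $X_i(t)$ equals some $X_i^\delta$, and it takes values in $\C(\eta)$.
\item The differential of its flow $F^i_t$, from time $0$ to time $t$, maps $\C(D)$ into $\C(\eta)$.
\end{enumerate}
\end{prop}

\begin{proof}
For large $k$ define $\delta_k$ by $\sigma(\delta_k)=K^{-k}$, and put $t_k=\sigma(\delta_k)/E(\delta_k)$. Since $\int_{\delta_k}^{\delta_{k-1}}d\sigma/E\le Kt_k$, we have $\sum t_k=\infty$.

Choose $k_0$ so large that $K^{-k_0}\le\eta$ and that $X_i^\delta$ takes values in $\C(\eta)$ for $\delta\le\delta_{k_0}$. Then choose $k_1$ with $\sum_{k_0<k\le k_1}t_k\ge1$. For $t\ge0$ use $X_i^{\delta_{k_1}}$ for a time $t_{k_1}$, then $X_i^{\delta_{k_1-1}}$ for a time $t_{k_1-1}$, and so on. Put $X_i(-t)=X_i(t)$.

By Lemma \ref{lem:step}, the stage with index $k$ maps $\C(K^{-k})$ into $\C(K^{-k+1})$ throughout its duration. So $D=K^{-k_1}$ works.
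\end{proof}

\section{Proofs of the Integrability Results}\label{sec:proofs}

A graph $y=w(x)$ is an integral manifold of $\V$ exactly when
\begin{equation}\label{eq:pfaff}
\partial_jw=p_j(x,w)\quad(1\le j\le r),\qquad\text{where }p_r=c,\quad p_i=b_i-a_ic\ \ (i<r).
\end{equation}
Let $A$ bound the lengths of the fields \eqref{eq:frame}. It also bounds their mollifications.

\begin{prop}\label{prop:graph}
Assume \eqref{eq:crit}. Let $q=(x_0,y_0)$ and $R\le1$ satisfy $B(q,R)\subset U'$. There is an open box $\Pi\subset\R^r$, centered at $0$ and depending only on $R,A,r$, with the following property. For each integral curve $\gamma$ of $Y$ with $\gamma(0)=q$, there is a $C^1$ solution of \eqref{eq:pfaff} on $x_0+\Pi$ whose graph lies in $B(q,R)$ and contains the part of $\gamma$ over $x_0+\Pi$.
\end{prop}

\begin{proof}
Translate so that $x_0=0$. By Peano's theorem we may assume that $\gamma$ is defined on $\R$. Put
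\[
\rho=\frac R{4A},\qquad\rho'=\frac\rho{rA},\qquad\Pi=(-\rho',\rho')^{r-1}\times(-\rho,\rho),\qquad C_*=1+2A.
\]
Fix $0<\eta_1<1/(2C_*)$. For $i=1,\dots,r-1$ in turn, apply Proposition \ref{prop:flow} with $\eta=\eta_i$ to get $D_i$ and $F^i$, and put $\eta_{i+1}=D_i/C_*$. For $|u^i|\le\rho'$ $(i<r)$ and $|u^r|\le2\rho$, define
\[
\Psi_r(u^r)=\gamma(u^r),\qquad\Psi_i(u^i,\dots,u^r)=F^i_{u^i}\big(\Psi_{i+1}(u^{i+1},\dots,u^r)\big).
\]
All these trajectories stay in $B(q,3R/4)$. Each $\Psi_i$ is continuous, and is $C^1$ on each closed box of a finite partition of the variables $u^i,\dots,u^{r-1}$.

We claim that the image of $d\Psi_i$ lies in $\C(C_*\eta_i)$. For $i=r$ this holds because $\theta(\gamma')=0$. Assume it for $i+1$. A vector in the image of $d\Psi_i$ has the form $\xi=v+\alpha X_i(u^i)$, where $v$ is in the image of $dF^i_{u^i}\circ d\Psi_{i+1}$. Then $v\in\C(\eta_i)$. Also $dx^i(v)=0$, because $x^i$ is constant on the image of $\Psi_{i+1}$ and $x^i\circ F^i_t=x^i+t$. Hence $|\alpha|\le|\xi|$ and $|v|\le(1+A)|\xi|$. This gives $|\theta(\xi)|\le C_*\eta_i|\xi|$, as claimed.

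By the form of \eqref{eq:frame},
\[
\Psi_1(u)=(u^1,\dots,u^{r-1},f(u),g(u)),\qquad|f(u)-u^r|<\rho.
\]
The vector $\partial_{u^r}\Psi_1$ is nonzero and lies in $\C(\frac12)$, so it is not vertical. Thus $\partial_{u^r}f\ne0$, and for fixed $u^1,\dots,u^{r-1}$ the function $f$ takes each value in $(-\rho,\rho)$ exactly once. So the image of $\Psi_1$ contains the graph of a continuous, piecewise $C^1$ function $w_{\eta_1}$ on $\Pi$. This graph contains the part of $\gamma$ over $\Pi$, and the claim gives
\[
|\partial_jw_{\eta_1}-p_j(x,w_{\eta_1})|\lesssim\eta_1\quad\text{almost everywhere}.
\]
Let $\eta_1\to0$. By the Arzel\`a--Ascoli theorem a subsequence converges uniformly. Its limit solves \eqref{eq:pfaff} weakly, and it is $C^1$ because the right side is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Existence is Proposition \ref{prop:graph}. For uniqueness, let $N$ be an integral manifold through $q=(x_0,y_0)\in U$. Locally $N$ is a graph, and its slice $\{x^i=x_0^i,\ i<r\}$ is an integral curve $\gamma$ of $Y$. Each $X_i$ is a continuous tangent field on $N$, so it has integral curves in $N$. By Lemma \ref{lem:integrals} (i) and Osgood's uniqueness theorem, these are its only integral curves. Flowing a point of $N$ back to the slice, we see that near $q$ the manifold $N$ consists of the points
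\[
e^{u^1X_1}\circ\dots\circ e^{u^{r-1}X_{r-1}}(\gamma(u^r)).
\]
So $\gamma$ determines the germ of $N$.

(ii) Shrink $U$ so that $Y$ has unique integral curves in $U$. By the preceding paragraph, two solutions of \eqref{eq:pfaff} on $\Pi$ with graphs in $U$ agree on an open and closed set. For small $v$, let $w(\cdot,v)$ be the unique solution on $\Pi$ with $w(0,v)=v$. Uniqueness and the Arzel\`a--Ascoli theorem show that $w$ is continuous. Uniqueness also shows that $\Phi$ is injective. By invariance of domain, $\Phi$ is a homeomorphism onto an open set. Finally $\partial_{u^j}\Phi=(\partial_j+p_j\cdot\partial_y)\circ\Phi$.

(iii) Osgood's theorem gives the hypothesis of (ii). The positive function $d(\tau)=|w(\tau u,v)-w(\tau u,v')|$ satisfies $|d'|\le C|u|\sigma(d)$ by \eqref{eq:pfaff}. Integrate over $0\le\tau\le1$.
\end{proof}

For $\sigma=t\log(e/t)$, part (iii) says that $w(u,\cdot)$ and its inverse are H\"older with exponent $e^{-C|u|}$. As $w$ is Lipschitz in $u$, this yields Proposition \ref{prop:yao}.

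Theorem \ref{thm:sharp} (i) is Lemma \ref{lem:integrals} (ii). Corollary \ref{cor:holder} follows from Theorems \ref{thm:main} and \ref{thm:sharp} and Lemma \ref{lem:integrals}. In part (i) take $\sigma=Ct^\beta$ and $\kappa=(1-\alpha)/\beta$. In part (ii) take $\sigma=\omega$, $\kappa=(1-\alpha)/\alpha$, and locally $\W=\V\cap\ker dx^r$.

\begin{cor}\label{cor:flows}
Let $(\omega,\sigma)$ be a Young pair satisfying \eqref{eq:crit}. Let $X\in C^\omega(\R^n;\R^n)$ and $Y\in C^\sigma(\R^n;\R^n)$ satisfy $[X,Y]=0$. Then $e^{tX}$ maps integral curves of $Y$ to integral curves of $Y$, for every $t\in\R$.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:graph} to $\partial_1+X(y)\cdot\partial_y$ and $\partial_2+Y(y)\cdot\partial_y$ on $\R^2\times\R^n$. If $\gamma$ is an integral curve of $Y$, the resulting solution is $w(x)=e^{x^1X}\gamma(x^2)$, so this satisfies $\partial_2w=Y(w)$ on $\Pi$. The box $\Pi$ does not depend on the base point, so we can iterate.
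\end{proof}

\section{Sharpness of the Integral Condition}\label{sec:sharp}

\subsection{Connections and cells}

We work on $\R^2_x\times\R_y$. A \textbf{connection} is a pair $A=(b,c)$, which stands for $X=\partial_1+b\,\partial_y$ and $Y=\partial_2+c\,\partial_y$. Its \textbf{curvature} is $R(A)=Xc-Yb$, so that $[X,Y]=R(A)\,\partial_y$. It is \textbf{flat} if $R(A)=0$. A \textbf{lift} of a path in $\R^2$ is a curve over it that is tangent to the span of $X,Y$. An integral surface is locally a graph, so it provides closed lifts for all loops in some open set.

In Sections \ref{sec:sharp} and \ref{sec:osgood}, smoothness includes bounds on all derivatives that are uniform in $y$. Let $\G$ be the group of diffeomorphisms $h$ of $\R$ such that $\inf h'>0$ and $h-\id$ is bounded with all its derivatives. It is convex. Put
\[
h_\tau=\id+\tau(h-\id)\quad(0\le\tau\le1),\qquad|h|_\delta=\max\big(\delta^{-1}\sup|h-\id|,\ \sup|h'-1|\big).
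\]
A smooth family $G(x,\cdot)\in\G$ acts on connections through the map $(x,y)\mapsto(x,G(x,y))$:
\begin{equation}\label{eq:gauge}
G\cdot A=(\partial_1G+b\,\partial_yG,\ \partial_2G+c\,\partial_yG)\circ G^{-1},\qquad R(G\cdot A)=(R(A)\,\partial_yG)\circ G^{-1}.
\end{equation}
Compositions and inverses are taken in $y$. The connection $G\cdot0$ is flat, and it does not change if $G$ is replaced by $G\circ h$ for a fixed $h\in\G$.

Fix a smooth $\chi:\R\to[0,1]$ that equals $0$ near $(-\infty,0]$ and $1$ near $[1,\infty)$. For $Q=[0,T]\times[0,S]$ and $h\in\G$, define the \textbf{cell with holonomy $h$} by
\[
M(Q,h)=\big(0,\ \chi(x^1/T)\,c_h\big),\qquad c_h=\partial_2H\circ H^{-1},\qquad H=h_{\chi(x^2/S)}.
\]
We use the same notation for translates of $Q$. The cell vanishes near the left, top and bottom sides. Near the right side it equals $H\cdot0$, and lifting that side gives the map $h$. If $|h|_\delta\le\frac12$ and $\delta\le\min(T,S)$, then
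\begin{equation}\label{eq:cell}
b=0,\qquad|c|\lesssim\delta/S,\qquad|\nabla c|\lesssim1/S,\qquad|R|\lesssim\delta/(TS).
\end{equation}

Call $f\in\G$ \textbf{$\rho$-sparse} if $|f|_\rho\le\frac1{10}$ and $f$ is the identity outside the $\rho$-neighborhood of a $3\rho$-separated set $Z$. Fix a smooth $3$-periodic function $v:\R\to[0,1]$ with $v=1$ on $[-0.6,0.6]$ and $v=0$ on $[0.9,2.1]$.

\begin{lem}[Fragmentation]\label{lem:frag}
There is an absolute integer $C_0$ with the following property. Let $|h|_\delta\le\frac1{10}$, let $N\ge C_0$ be an integer, and put $\rho=C_0\delta/N$. Then there are $F_0=\id,F_1,\dots,F_{2N}=h$ in $\G$ such that $|F_i|_\delta\le\frac12$ and each $f_i=F_i\circ F_{i-1}^{-1}$ is $\rho$-sparse.
\end{lem}

\begin{proof}
Put $F_{2j}=h_{j/N}$. The map
\[
q=F_{2j}\circ F_{2j-2}^{-1}=\id+N^{-1}(h-\id)\circ F_{2j-2}^{-1}
\]
satisfies $|q|_\rho\le1/C_0$. Put $f_{2j-1}=\id+v(\cdot/\rho)(q-\id)$ and $f_{2j}=q\circ f_{2j-1}^{-1}$. Both satisfy $|f_i|_\rho\lesssim1/C_0$, which is at most $\frac1{10}$ for large $C_0$.

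The first map is supported within $0.9\rho$ of $3\rho\Z$. The second is supported in the image under $f_{2j-1}$ of the $0.9\rho$-neighborhood of $3\rho(\Z+\frac12)$, hence within $\rho$ of that set. Finally $F_{2j-1}=f_{2j-1}\circ F_{2j-2}$ satisfies $|F_{2j-1}|_\delta\le\frac12$, because $\rho\le\delta$.
\end{proof}

For $K\ge2$ fix $g^K\in\G$ with $(g^K)'\le4$ that equals $y/K$ on $[-1,1]$ and is the identity outside a compact subset of $(-\frac32,\frac32)$. The \textbf{$K$-contraction} of a $3\rho$-separated set $Z$ is the map $g$ that equals $z+\rho g^K((y-z)/\rho)$ within $3\rho/2$ of each $z\in Z$, and is the identity elsewhere.

If $f$ is $\rho$-sparse with set $Z$, then $g$ is affine on each interval $[z-\rho,z+\rho]$, and $f$ preserves these intervals. Therefore
\begin{equation}\label{eq:conj}
gfg^{-1}\text{ is }(\rho/K)\text{-sparse},\qquad gf_\tau g^{-1}=(gfg^{-1})_\tau.
\end{equation}

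\begin{lem}[Refinement]\label{lem:refine}
Let $Q=[0,T]\times[0,S]$, $K\ge2$ and $m\ge1$. Let $\xi,\zeta,\rho,\delta>0$ satisfy
\[
T':=T-3\xi>0,\qquad S':=S/m-2\zeta\ge\zeta/3,\qquad\rho\le\delta\le\min(\xi,S),\qquad\rho\le\zeta.
\]
Let $F_0=\id,F_1,\dots,F_m=h$ satisfy $|F_i|_\delta\le\frac12$, with each $f_i=F_i\circ F_{i-1}^{-1}$ being $\rho$-sparse. Then there are a smooth connection $A$ on $Q\times\R$ and disjoint $T'\times S'$ rectangles $Q_1,\dots,Q_m$ in the interior of $Q$ such that:
\begin{enumerate}
\item $A=M(Q,h)$ near $\partial Q$;
\item over $Q_i$, the connection $A$ is a cell with $(\rho/K)$-sparse holonomy;
\item over $Q\setminus\bigcup Q_i$, the connection $A$ is flat and satisfies
\[
|b|\lesssim_K\delta/\xi,\qquad|\nabla b|\lesssim_K1/\xi,\qquad|c|\lesssim_K\rho/\zeta+\delta/S,\qquad|\nabla c|\lesssim_K1/\zeta.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Divide $[0,T-\xi]\times[0,S]$ into $m$ rows $B_i$ of height $S/m$, numbered upwards. Let $Q_i\subset B_i$ be the rectangle with margins $\xi$ at the left and right, and $\zeta$ at the top and bottom.

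\emph{The rows.} On $B_i$ start with $M(Q_i,f_i)$. Extend it independently of $x^1$ to the right of $Q_i$, and by zero elsewhere. This is smooth, and flat off $Q_i$.

Let $g_i$ be the $K$-contraction associated with $f_i$. Let $\psi_i$ be a cutoff that equals $1$ near $Q_i$ and $0$ near $\partial B_i$, with $|\partial_1^j\partial_2^k\psi_i|\lesssim\xi^{-j}\zeta^{-k}$. Act on the connection by $G_i=(g_i)_{\psi_i(x)}$. By \eqref{eq:conj}, the result over $Q_i$ is $M(Q_i,g_if_ig_i^{-1})$.

In the variables $(x^1/\xi,x^2/\zeta,y/\rho)$, the initial connection is bounded in $C^1$ off $Q_i$. In the same variables, $G_i-\id$ is bounded in $C^2$ and $\partial_yG_i\gtrsim_K1$. By \eqref{eq:gauge} the new connection is bounded in $C^1$ off $Q_i$ in these variables. Since $\rho\le\min(\xi,\zeta)$, scaling back gives (iii) on $B_i$.

\emph{The remaining strip.} Near $x^1=T-\xi$ the connection just built is $G^0\cdot0$, where on the $i$th row
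\[
G^0=(f_i)_{\chi_i}\circ F_{i-1}=(1-\chi_i)F_{i-1}+\chi_iF_i.
\]
Here $\chi_i(x^2)$ is $\chi$ rescaled to the vertical side of $Q_i$. For $T-\xi\le x^1\le T$ put $A=G\cdot0$, where
\[
G=(1-\widetilde\chi)G^0+\widetilde\chi H,\qquad\widetilde\chi=\chi\big((x^1-T+\xi)/\xi\big),\qquad H=h_{\chi(x^2/S)}.
\]
Both $G^0$ and $H$ equal $\id$ near $x^2=0$, and both equal $h$ near $x^2=S$. So $A$ is smooth and satisfies (i).

By convexity $|G|_\delta\le\frac12$. We also have $|F_i-F_{i-1}|\le\rho$ and $|F_i'-F_{i-1}'|\le1$. The assumptions on the parameters now give
\[
|\partial_1G|\lesssim\delta/\xi,\qquad|\nabla\partial_1G|\lesssim1/\xi,\qquad|\partial_2G|\lesssim\rho/\zeta+\delta/S,\qquad|\nabla\partial_2G|\lesssim1/\zeta.
\]
In particular $G^{-1}$ is uniformly Lipschitz in $(x,y)$, and (iii) follows on the strip.
\end{proof}

\subsection{A loop with no closed lift}

\begin{prop}\label{prop:gadget}
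Let $(\omega,\sigma)$ be a Young pair with $J<\infty$ and $\sigma$ tame. For every $\mu>0$ and every open disc $O\subset\R^2$ there is a connection $A=(b,c)$, supported over a compact subset of $O$, such that:
\begin{enumerate}
\item $\|b\|_\omega+\|c\|_\sigma\lesssim\mu$, with a constant independent of $\mu$ and $O$;
\item $A$ is a uniform limit of smooth connections that satisfy (i) and whose curvatures tend uniformly to $0$;
\item $A$ is smooth and flat outside $\Sigma\times\R$, for a compact nowhere dense set $\Sigma\subset O$;
\item the boundary $\Gamma\subset O\setminus\Sigma$ of some rectangle has no closed lift.
\end{enumerate}
\end{prop}

\begin{proof}
We construct cells of level $k\ge k_0$, of size $T_k\times S_k$, whose holonomies satisfy $|h|_{\delta_k}\le\frac1{10}$. In both cases below,
\[
\xi_k=\frac{\delta_k}{\mu\,\omega(\delta_k)},\qquad T_k=3\sum_{j\ge k}\xi_j.
\]
Each cell of level $k$ is refined by Lemma \ref{lem:refine} with $\delta=\delta_k$ and $\xi=\xi_k$, so that $T'=T_{k+1}$.

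\emph{Case 1: $\sigma$ is H\"older.} By Lemma \ref{lem:integrals} (iii), $\omega$ is not Osgood. In this case we prove the estimates with $\omega$ in place of $\sigma$, which is stronger. Take $\delta_k=2^{-k}$. Then $\sum\xi_k<\infty$ and $\xi_k/2\le\xi_{k+1}\le\xi_k$. Put
\[
S_k=T_k,\qquad m=1,\qquad\zeta=3\xi_k/2,\qquad\rho=\delta_k,\qquad K=2.
\]
Then $S'=S_{k+1}\ge\zeta$. Refining a cell with $\delta_k$-sparse holonomy gives one cell with $\delta_{k+1}$-sparse holonomy.

\emph{Case 2: $\sigma(t)/t^\gamma$ is nonincreasing near $0$.} Choose $P\ge2$ with $P^{1/\gamma-1}\ge6C_0$. Define $\delta_k$ by $\sigma(\delta_k)=P^{-k}$, and put $S_k=\delta_k/(\mu\sigma(\delta_k))$. Since $t/\omega(t)$ is nondecreasing, the part of $J$ over $[\delta_k,\delta_{k-1}]$ is at least $\mu\xi_k\log P$. Hence $\sum\xi_k<\infty$.

We have $\delta_k/\delta_{k+1}\ge P^{1/\gamma}$, so $N:=\lfloor S_k/(6S_{k+1})\rfloor\ge C_0$. Apply Lemma \ref{lem:frag}, and put
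\[
m=2N,\qquad\zeta=\tfrac12(S_k/m-S_{k+1}),\qquad\rho=C_0\delta_k/N,\qquad K=12C_0P.
\]
Then $S'=S_{k+1}\le\zeta\le\frac52S_{k+1}$. Also $\rho\le12C_0\delta_kS_{k+1}/S_k=K\delta_{k+1}$, so the new holonomies satisfy $|h|_{\delta_{k+1}}\le\frac1{10}$.

In both cases the remaining hypotheses of Lemma \ref{lem:refine} and of \eqref{eq:cell} hold once $k_0$ is large. Moreover $T_k,S_k\to0$, and
\begin{equation}\label{eq:params}
S_k\ge\frac{\delta_k}{\mu\sigma(\delta_k)},\qquad\zeta\ge\frac{\delta_{k+1}}{\mu\sigma(\delta_{k+1})},\qquad\rho\lesssim\delta_{k+1},\qquad\sigma(\delta_k)\lesssim\sigma(\delta_{k+1}).
\end{equation}

\emph{The first level.} Write $\delta,T,S$ for the values at level $k_0$. For a small absolute $\epsilon>0$, the maps
\[
f_1=\id+\epsilon\delta\,v(\cdot/\delta),\qquad f_2=\id+\epsilon\delta\,(1-v(\cdot/\delta))
\]
are $\delta$-sparse, and $f_2\circ f_1(y)>y$ for all $y$. Put cells with holonomies $f_1$ and $f_2$ on $[0,T]\times[0,S]$ and $[0,T]\times[S,2S]$. Let $\Gamma$ be the boundary of their union. Lifting $\Gamma$ gives the map $f_2\circ f_1$, so there is no closed lift.

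Refine repeatedly. Extend the connection at each level by reflection across $x^1=T$, and then by zero. The result $A_k=(b_k,c_k)$ is smooth, because $b_k=0$ and $\partial_1c_k=0$ near the line of reflection. It never changes near $\Gamma$. For large $k_0$ we can translate the whole picture into $O$. From now on the reflected cells count as cells.

\emph{Estimates.} By \eqref{eq:cell}, \eqref{eq:params} and Lemma \ref{lem:refine}, over the cells of level $k$ both $A_k$ and $A_{k+1}$ satisfy
\[
|b|\lesssim\mu\omega(\delta_k),\quad|\nabla b|\lesssim\mu\frac{\omega(\delta_k)}{\delta_k},\quad|c|\lesssim\mu\sigma(\delta_k),\quad|\nabla c|\lesssim\mu\frac{\sigma(\delta_{k+1})}{\delta_{k+1}}.
\]
Nothing changes off these cells after level $k$. So for $j>k$ we have, everywhere,
\begin{align*}
|b_j-b_{k+1}|&\lesssim\mu\omega(\delta_{k+1}),&|\nabla b_{k+1}|&\lesssim\mu\omega(\delta_k)/\delta_k,\\
|c_j-c_k|&\lesssim\mu\sigma(\delta_{k+1}),&|\nabla c_k|&\lesssim\mu\sigma(\delta_k)/\delta_k.
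\end{align*}
Thus $A_j$ converges uniformly to a connection $A$.

Take two points at distance $d\in(\delta_{k+1},\delta_k]$. For $j>k$, these bounds show that $b_j$ and $c_j$ change by $O(\mu\omega(d))$ and $O(\mu\sigma(d))$ between them. For $j\le k$ the gradient bounds suffice. For $d>\delta_{k_0}$ the sup bounds suffice. This proves (i) for all $A_j$ and for $A$.

By \eqref{eq:cell} and \eqref{eq:Elower},
\[
|R(A_k)|\lesssim\frac{\delta_k}{T_kS_k}\le\mu^2E(\delta_k)\to0,
\]
which proves (ii). Let $\Sigma$ be the set of points that lie in a cell of every level. For $k>k_0$ the cells of level $k$ are disjoint and miss $\Gamma$, and their diameters tend to zero. This gives (iii) and (iv).
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp} (ii)}

Let $O_1,O_2,\dots$ be a base of open discs in $\R^2$. We construct connections $A^j\in C^\omega\times C^\sigma$, flat as distributions, and increasing compact nowhere dense sets $\Sigma_j$. The connection $A^j$ will be smooth off $\Sigma_j\times\R$. Start with $A^0=0$ and $\Sigma_0=\varnothing$.

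Given $A^{j-1}$, choose an open disc $O\Subset O_j\setminus\Sigma_{j-1}$. Over $\overline O$ the connection is smooth and flat, so lifting paths from the center gives a smooth family $G$ with $A^{j-1}=G\cdot0$. Take $A=(b,c)$, $\Sigma$ and $\Gamma_j$ from Proposition \ref{prop:gadget} for $O$. Put
\[
A^j=G\cdot A\ \text{ over }O,\qquad A^j=A^{j-1}\ \text{ elsewhere},\qquad\Sigma_j=\Sigma_{j-1}\cup\Sigma\cup\Gamma_j.
\]
By \eqref{eq:gauge}, $A^j-A^{j-1}=(b\,\partial_yG,c\,\partial_yG)\circ G^{-1}$. Its norm in $C^\omega\times C^\sigma$ is at most $2^{-j}$ if $\mu$ is small.

Over $O$, the connection $A^j$ is a bounded uniform limit of smooth connections whose curvatures tend to zero. By Lemma \ref{lem:product} (ii), it is flat as a distribution. The loop $\Gamma_j\subset O_j$ has no closed lift, and later steps do not change the connection over $\Gamma_j$.

The limit of the $A^j$ lies in $C^\omega\times C^\sigma$, and it is flat by Lemma \ref{lem:product} (ii). Every open subset of $\R^2$ contains a loop with no closed lift, so there is no integral surface. This proves the case $r=2$, $n=3$, with $\W$ spanned by $X$.

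In general, add $r-2$ base variables and $n-r-1$ fibre variables on which nothing depends. Include the new base directions in $\W$. An integral manifold would be locally a graph, and a two-dimensional slice of its first component would be an integral surface of the original example. \qed

\section{Osgood Vector Fields whose Flows Do Not Commute}\label{sec:osgood}

We now work over the closed unit square. The next lemma halves the curvature by a perturbation at an arbitrarily small scale.

\begin{lem}\label{lem:nash}
There is an absolute constant $C$ with the following property. Let $A$ be a smooth connection with $|A|\le2$ and $0<\inf R(A)\le\sup R(A)\le\kappa\le1$. For every sufficiently small $L$ with $1/L\in\Z$, there is a smooth connection $A'$ such that
\[
|A'-A|\le C\kappa L,\qquad|\nabla(A'-A)|\le C/L,\qquad0<\inf R(A')\le\sup R(A')\le\kappa/2.
\]
\end{lem}

\begin{proof}
In this proof $\lesssim$ hides absolute constants. The constants in $O(\cdot)$ may depend on $A$ and $\kappa$, but not on $L$. Write $R=R(A)$.

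\emph{Fixed data.} Choose smooth $\Z^2$-periodic functions $\varrho_1,\varrho_2\ge0$ of mean $1$, supported in disjoint closed discs inside the open unit square and in their translates. Choose periodic cutoffs $\psi_i$ with values in $[0,1]$ that equal $1$ on the support of $\varrho_i$, have disjoint supports, and vanish near the grid lines.

Choose smooth periodic $\beta_i=(\beta_i^1,\beta_i^2)$ with
\[
\partial_1\beta_i^2-\partial_2\beta_i^1=\varrho_i-1,\qquad\beta_1=\beta_2\ \text{near the grid lines}.
\]
This is possible because $(\varrho_1-\varrho_2)\,dx^1\wedge dx^2$ has a compactly supported primitive in the open square. Put $v_1=v$ and $v_2=1-v$. Let $g_1,g_2$ be the $K$-contractions of $3\Z$ and $3\Z+\frac32$, with $\rho=1$. Then $g_i'=1/K$ on the support of $v_i$. Put $\delta=P\kappa L^2$. The absolute constants $K$ and $P$ are chosen below.

\emph{A phase.} Divide the unit square into squares $Q$ of side $L$. Over $Q$, define $\phi$ by requiring that $X\phi=0$, that $Y\phi=0$ over the left side, and that $\phi=y$ over the lower left corner. Then $\phi(x,\cdot)\in\G$, $\partial_y\phi=1+O(L)$, and all derivatives of $\phi$ are $O(1)$. Since $X(Y\phi)=R\,\partial_y\phi$ and $|A|\le2$, for small $L$ we have
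\begin{equation}\label{eq:phase}
|Y\phi|\le2\kappa L,\qquad|\nabla\phi|\lesssim1.
\end{equation}

\emph{Concentrating the curvature.} Put $A_1=A+(p,q)$, where over $Q$
\[
(p,q)=\tfrac{19}{20}\,LR\sum_{i=1}^2v_i(\phi/\delta)\,\beta_i(x/L).
\]
Near $\partial Q$ this equals $\frac{19}{20}LR\,\beta_1(x/L)$, so $A_1$ is smooth. Its curvature is
\[
R(A_1)=R+(Xq-Yp)+(p\,\partial_yc-q\,\partial_yb)+(p\,\partial_yq-q\,\partial_yp).
\]
The terms in which a derivative falls on $R$, $b$ or $c$ are $O(L)$. The terms in which it falls on $v_i(\phi/\delta)$ are bounded by an absolute multiple of $R\kappa L^2/\delta=R/P$. This uses $X\phi=0$, \eqref{eq:phase} and $|p|+|q|\lesssim RL$. The derivatives of $\beta_i$ give the main term, and
\begin{equation}\label{eq:R1}
R(A_1)=R\Big(\tfrac1{20}+\tfrac{19}{20}\sum_iv_i(\phi/\delta)\varrho_i(x/L)+e\Big)+O(L),\qquad|e|\le C_1/P.
\end{equation}
Here $C_1\ge1$ is independent of $K$ and $P$, and we take it to bound $\varrho_1+\varrho_2$ as well. Fix $K=20C_1$ and $P=80C_1$. Then $\inf R(A_1)>0$ for small $L$.

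\emph{Contracting it.} Put
\[
\Theta(x,y)=y+\delta\sum_i\psi_i(x/L)\big(g_i(y/\delta)-y/\delta\big),\qquad G=\phi^{-1}\circ\Theta\circ\phi,\qquad A'=G\cdot A_1.
\]
The family $G$ is the identity near each $\partial Q$, so $A'$ is smooth. We have $\partial_yG=(\partial_y\Theta\circ\phi)(1+O(L))$. The first factor is bounded below by a positive constant and above by $4$. It equals $1/K$ wherever the sum in \eqref{eq:R1} is nonzero. By \eqref{eq:gauge}, $\inf R(A')>0$ and
\[
\sup R(A')\le\kappa\Big(\frac4{20}+\frac{C_1}K+\frac{4C_1}P\Big)+O(L)\le\frac\kappa2.
\]

\emph{Size of the perturbation.} The connections
\[
\widehat A=\phi\cdot A=(0,Y\phi)\circ\phi^{-1},\qquad\widehat A_1=\phi\cdot A_1=(p\,\partial_y\phi,\ Y\phi+q\,\partial_y\phi)\circ\phi^{-1}
\]
have size $\lesssim\kappa L$ and gradient $\lesssim1/L$ for small $L$. Moreover
\[
|\nabla_x\Theta|\lesssim\kappa L,\qquad|\nabla\nabla_x\Theta|\lesssim1/L,\qquad\partial_y\Theta\approx1,\qquad|\nabla\partial_y\Theta|\lesssim1/\delta.
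\]
By \eqref{eq:gauge}, $\Theta\cdot\widehat A_1$ also has size $\lesssim\kappa L$ and gradient $\lesssim1/L$. Finally
\[
A'-A=\big((\Theta\cdot\widehat A_1-\widehat A)\circ\phi\big)/\partial_y\phi,
\]
and \eqref{eq:phase} gives the stated bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:osgood}]
Put $\kappa_k=2^{-k}$. Start with $A_1=(0,x^1/2)$, whose curvature is $\kappa_1$. Suppose that $A_k$ is smooth, with $|A_k|\le2$ and $0<\inf R(A_k)\le\sup R(A_k)\le\kappa_k$.

The $A_k$-lift of the boundary of a square of side $s$ has vertical displacement $R(A_k)s^2+O(s^3)$, uniformly in the square and the starting height. Fix $s_k\le1/k$ for which these displacements have a positive lower bound. By Gronwall's inequality for $A_k$, there is $d_k\in(0,1]$ with the following property. No continuous connection within $d_k$ of $A_k$ has a closed lift of the boundary of a square of side $s_k$.

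Obtain $A_{k+1}$ from Lemma \ref{lem:nash} with $\kappa=\kappa_k$ and $L=L_k$. Put $L_0=1$, and take $L_k$ so small that
\begin{equation}\label{eq:choice}
L_k\le\tfrac12L_{k-1},\qquad CL_k\le\min_{j\le k}d_j,\qquad\int_0^{1/k}\frac{dt}{3t/L_{k-1}+L_k}\ge1.
\end{equation}
The second condition keeps $|A_k|\le2$. It also shows that $A_k$ converges uniformly to a connection $A$ with $|A-A_k|\le d_k$ for all $k$. Hence $A$ has no integral surface.

Define the modulus
\[
\omega(t)=t+\sum_{k\ge1}\min\big(t/L_k,\ \kappa_kL_k\big).
\]
By Lemma \ref{lem:nash}, the $A_k$ are bounded in $C^\omega$. The $k$th summand is at most $(\kappa_kt)^{1/2}$, so $\omega(t)\lesssim t^{1/2}$. That summand divided by $t$ has norm $(2\kappa_k)^{1/2}$ in $L^2(0,\infty)$. By Minkowski's inequality $\int_0^1\omega^2t^{-2}dt<\infty$.

Since $\omega'\le\omega/t$, the pair $(\omega,\omega)$ is a Young pair. As $R(A_k)\to0$ uniformly, Lemma \ref{lem:product} (ii) gives $[X,Y]=0$.

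Splitting the series at $k$ gives $\omega(t)\le3t/L_{k-1}+L_k$. By \eqref{eq:choice}, $\int_0^{1/k}dt/\omega\ge1$ for every $k$, so $\omega$ is Osgood. If the flows commuted near a point $p$ for small times, then $(s,t)\mapsto e^{sX}e^{tY}p$ would parameterize an integral surface.
\end{proof}

\section{Further Remarks}

Only one rough direction can be allowed in Theorem \ref{thm:main}. Take $\omega=\sigma=t^\alpha$ with $\frac12<\alpha<1$ in Theorem \ref{thm:sharp} (ii). The resulting subbundle is involutive and has no integral manifold, although it contains a smooth subbundle of corank two, spanned by coordinate fields.

Theorem \ref{thm:sharp} gives the exact threshold under \eqref{eq:strict} and tameness. Outside that range, Theorem \ref{thm:main} gives a sufficient condition, and Theorem \ref{thm:osgood} shows that $J=\infty$ is not enough. We have not determined the exact threshold there.

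\begin{prob}
Characterize all Young pairs $(\omega,\sigma)$ for which every involutive $(\omega,\sigma)$-flag is integrable. In particular, which Osgood moduli with $\int_0^1\omega^2t^{-2}dt<\infty$ have this property for $\sigma=\omega$?
\end{prob}

\end{document}
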